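\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{Th}{Theorem}
\newtheorem{Lm}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ar}[1]{\langle #1\rangle}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dod}[3]{\draw[#1,shift={#2}] (15:#3)
  \foreach \ang in {45,75,...,345} { -- (\ang:#3)} -- cycle;}

\title{Outer billiards outside the regular dodecagon: an aperiodic orbit,
periodicity of almost all orbits and the list of periods, without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Subject: dynamical systems. UDC 517.938.

\begin{abstract}
Rukhovich showed by computer that the outer billiard outside the regular
dodecagon has an aperiodic orbit and that almost all its orbits are periodic,
and he found all the periods. We prove the three results by hand. The first
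return map to a certain triangle is the square of a map with four pieces, and
this map is self-similar. Once a table of twelve lines is written down, the
self-similarity is checked by adding residues modulo~12.
\end{abstract}

\section{Introduction}

Fix a convex polygon $\gamma$, the \emph{table}. If the right-hand supporting
ray from an exterior point $p$ meets $\gamma$ in a single vertex $A$, put
$Tp=2A-p$.

\begin{Def}
The partially defined map $T$ is the \emph{outer billiard} outside $\gamma$.
\end{Def}

\begin{Def}
An exterior point is a \emph{boundary point} if some iterate $T^n$, $n\in\Z$,
is undefined at it. Any other exterior point is \emph{periodic} or
\emph{aperiodic} according as its orbit is finite or infinite. The
\emph{period} of a periodic point is the size of its orbit.
\end{Def}

The system goes back to B.~Neumann, and J.~Moser \cite{Moser} proposed it as a
model for stability questions. For a regular $n$-gon there are two
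\emph{periodicity problems}:
\begin{enumerate}
\item Is some point aperiodic?
\item Is almost every point periodic?
\end{enumerate}

For $n=3,4,6$ there are no aperiodic points. S.~Tabachnikov \cite{Tab}
answered both questions positively for $n=5$ by finding a self-similarity.
N.~Bedaride and J.~Cassaigne \cite{BC} described the symbolic dynamics for
$n=3,4,5,6,10$, and R.~Schwartz \cite{Sch} studied renormalization for $n=8$.
The dodecagon was settled by Ph.~Rukhovich \cite{R18,R22}. In \cite{R18} a
program finds two first return maps with eight pieces each, and twenty
periodic components with periods up to 1008. Related maps of the torus were
treated, also by computer, in \cite{KLV}. Later A.~Belyi, A.~Kanel-Belov,
Rukhovich and V.~Timorin \cite{BKRT} solved the first problem for all
$n\ne3,4,6$, using scissors congruence invariants and dynamics on a space of
flags. Their theorem says nothing about the measure of the periodic points or
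about their periods.

We give a new proof of all three theorems of \cite{R18}.

\begin{Th}\label{th1}
The outer billiard outside the regular dodecagon has an aperiodic point.
\end{Th}

\begin{Th}\label{th2}
Almost every point outside the regular dodecagon is periodic.
\end{Th}

\begin{Th}\label{th3}
Put
\[
M_{68}=\begin{pmatrix}
1&0&0&0&0&0&0&0\\ 0&1&0&0&0&0&0&0\\ 0&0&1&0&0&0&0&0\\
0&0&0&1&8&18&13&24\\ 0&0&0&0&2&7&14&29\\ 0&0&0&0&0&0&0&0
\end{pmatrix},\qquad
M_{66}=\begin{pmatrix}
0&0&0&0&0&0\\ 0&0&0&0&0&0\\ 0&0&0&0&0&0\\
0&0&0&0&0&0\\ 5&4&3&2&1&0\\ 1&1&1&1&1&1
\end{pmatrix},
\]
\[
M_{88}=\begin{pmatrix}
2&2&2&2&20&50&26&50\\ 2&2&2&2&20&50&26&50\\
4&4&4&4&42&107&74&145\\ 2&2&2&2&20&50&48&94\\
0&1&0&0&0&0&0&0\\ 1&0&0&0&0&0&0&0\\
0&0&0&1&8&18&13&24\\ 0&0&1&0&0&0&0&0
\end{pmatrix}.
\]
Let $\mathcal F$ consist of the thirteen column vectors
\[
\begin{array}{lll}
(1,0,0,0,0,0,0,0),&(0,1,0,0,0,0,0,0),&(0,0,1,0,0,0,0,0),\\
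(0,0,1,1,0,0,0,0),&(9,2,5,2,0,0,0,0),&(6,4,10,4,0,0,0,0),\\
(0,0,7,8,0,0,1,0),&(0,0,2,3,0,0,1,0),&(4,4,9,4,0,0,1,0),\\
(6,6,13,6,0,0,2,0),&(24,24,120,102,0,0,18,0),&(48,48,156,108,0,0,24,0),\\
(2,2,4,2,0,0,1,0),
\end{array}
\]
and let $\mathcal G$ consist of the eight column vectors $(0,0,0,a,b,0)$ with
\[
(a,b)=(1,3),\ (1,2),\ (1,1),\ (2,1),\ (18,36),\ (24,36),\ (1,0),\ (0,1).
\]
Put
\[
\mathcal H=\bigcup_{k,n\ge0}M_{66}^kM_{68}M_{88}^n\mathcal F\ \cup\
\bigcup_{k\ge0}M_{66}^k\mathcal G,\qquad
B=\left\{\frac{12\sum_i h_i}{\gcd\bigl(12,\sum_i ih_i\bigr)}:
h\in\mathcal H\right\}.
\]
Then the periods of the outer billiard outside the regular dodecagon are
exactly the elements of $B$ and the doubles of the odd elements of $B$.
\end{Th}

Two observations replace the computer. First, the return map to a triangle
$\Delta$ has a square root $F$ with four pieces. Second, the orbits of $F$ that
join two small triangles can be cut into four kinds of moves, and each move
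carries one of two congruent dodecagons onto one of the two. Such an orbit
therefore amounts to a rotation of a dodecagon, however long it is, and the
self-similarity of $F$ follows.

The general scheme of renormalization is Tabachnikov's. The reduction to a
wedge and the conjugacy in Lemma~\ref{outer} follow \cite{BC,R18}. The regions
$Z'$ and $R$, the periodic figures and the ratio $7-4\sqrt3$ already occur in
\cite{R18}. The map $F$ was suggested by G.~Hughes's comparison of outer
billiards with the digital filter map \cite{Hughes}. No result of these papers
is assumed below.

\section{Basic notation and remarks}

Put $s=\sqrt3$ and $\zeta=e^{\pi i/6}$, so that $\zeta^2=s\zeta-1$. Write
points of the plane as $z=u+v\zeta$ with $u,v$ real. For $k\in\Z/12$ let
$\lambda_k(z)=-2\operatorname{Im}(\zeta^{-k}z)$. Then
$\lambda_{k+6}=-\lambda_k$ and
\[
\lambda_0=-v,\quad \lambda_1=u,\quad \lambda_2=su+v,\quad
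\lambda_3=2u+sv,\quad \lambda_4=su+2v,\quad \lambda_5=u+sv .
\]

\begin{Def}
The \emph{dodecagon} with centre $O$ and width $d$ is
\[
D(O,d)=\{z:\lambda_k(z-O)<d\text{ for all }k\}.
\]
Its \emph{side} $k$ lies on the line $\lambda_k(z-O)=d$. A point $z$
\emph{sees} this side if $\lambda_k(z-O)>d$.
\end{Def}

The sides of a dodecagon $W$ seen from an exterior point form an arc of at
most six consecutive residues. We describe figures by the sides they see:
\begin{itemize}
\item The \emph{cell} $W[a,b]$ consists of the points that see exactly the
sides $a,a+1,\dots,b$. Its \emph{size} is the number of these sides. We
shorten $W[a,a]$ to $W[a]$.
\item $W\ar{a,b}$ is the union of the cells whose arcs lie within $a,\dots,b$.
\item $W(a,b,\dots)$ consists of the points that see none of the listed sides,
and $W(k\mid a,b)$ consists of those that see $k$ but neither $a$ nor $b$.
\end{itemize}
A similarity $z\mapsto t\zeta^mz+b$ with $t>0$ is said to have \emph{shift}
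$m$. It takes $W$ to a dodecagon and adds $m$ to all the side numbers in this
notation. A dodecagon is determined by three of its numbered side lines, or by
its width and two non-parallel ones.

\begin{Def}
A point $z$ is \emph{generic} if $\lambda_k(z)\notin\Z[s]$ for every $k$.
\end{Def}

The non-generic points fill countably many lines. Genericity is preserved by
$z\mapsto t\zeta^mz+b$ whenever $t$ is a unit of $\Z[s]$ and $b$ lies in
$\Z[\zeta]=\Z[s]+\Z[s]\zeta$. All maps below are piecewise of this form, and
all our cuts are along non-generic lines. We therefore \emph{keep only the
generic points of every figure}, except in Lemma~\ref{period}.

\section{Restriction to a wedge}

Take $\gamma=D(c,2+s)$, where $c=(2+s)(\zeta-1)$. Its side $k$ is $A_kA_{k+1}$,
where $A_1=0$ and $A_{k+1}=A_k+\zeta^k$. The vertices lie in $\Z[\zeta]$, so
a generic point is never a boundary point. Let $r$ be the rotation of $\gamma$
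with shift $1$; it commutes with $T$.

The wedge $\Omega=\{u>0,\ v>0\}$ is the union of the cells
$\alpha_i=\gamma[1,i]$, $1\le i\le6$, and the twelve wedges $r^k\Omega$ tile
the exterior of $\gamma$ (Fig.~\ref{fig1}). On $\alpha_i$ we have
$Tz=2A_{i+1}-z$. Define
\[
T'z=r^{-i}(Tz)=-r^{-i}(z)=:T_iz\qquad(z\in\alpha_i).
\]
The cells $r^{-i}\alpha_i=\gamma[1-i,0]$ tile $-\Omega$, so $T'$ is a bijection
of $\Omega$. A point of $\Omega$ is periodic for $T$ if and only if it is
periodic for $T'$.

\begin{Def}
The \emph{code} of $z\in\Omega$ is the sequence $i_0i_1\dots$ with
$T'^nz\in\alpha_{i_n}$.
\end{Def}

Put $L=4+2s$ and $(d_1,\dots,d_5)=(2-s,\ 1/s,\ 1,\ s,\ 2+s)$. Consider the
dodecagons
\[
W_i=D\bigl(d_i(1+\zeta),d_i\bigr),\qquad U=W_1,\qquad V=W_1+2 .
\]
Note that $W_5=\gamma+L$. The following table shows which sides lie on which
lines. Each entry is checked by one substitution in $\lambda_k(z-O)=d$.
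\begin{equation}\label{table}
\begin{array}{l|ccccccc}
\text{line}&\gamma&W_1&W_2&W_3&W_4&W_5&V\\ \hline
v=0        &0&0&0 &0 &0 &0 &0\\
u=0        &1&7&7 &7 &7 &7 & \\
su+v=1     &2&2&8 &  &  &  & \\
2u+sv=1+s  &3& &3 &9 &  &  & \\
su+2v=3+s  &4& &  &4 &10&  &4\\
u+sv=3+2s  &5& &  &  &5 &11& \\
v=L        &6& &  &  &  &6 & \\ \hline
u+sv=1     & &5&11&  &  &  & \\
su+2v=1+s  & & &4 &10&  &  & \\
2u+sv=3+s  & & &  &3 &9 &  &9\\
u=2        & & &  &1 &  &  &7\\
u+sv=3     & & &  &  &11&  &5
\end{array}
\end{equation}
If two sides in a row have the same number, a point sees both or neither. If
their numbers differ by $6$, it sees exactly one. This rule converts a
description of a figure from one dodecagon to another. It gives
$\Omega=W_i(0,7)$ and
\[
\alpha_i=W_i(0,\,7,\,i+1,\,i+6)\quad(i\le5),\qquad \alpha_6=W_5(6\mid0,7).
\]

\begin{Lm}\label{rot}
For $i\le5$ the map $T_i$ is the rotation of $W_i$ with shift $6-i$.
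\end{Lm}

\begin{proof}
The isometry $T_i$ has shift $6-i$. The side lines $i+6$ and $i+1$ of $W_i$ are
the side lines $i$ and $i+1$ of $\gamma$, so $T_i$ takes them to $v=0$ and
$u=0$. Thus $T_iW_i$ and $W_i$ have the same width and the same side lines $0$
and $7$.
\end{proof}

The wedge $\Omega=W_5(0,7)$ is the disjoint union of $W_5$, $Z'=W_5\ar{8,11}$
and $\Omega'=W_5\ar{1,6}$. The points of $W_5$ are periodic, with code
$555\dots$. The next lemma disposes of $\Omega'$.

\begin{Lm}\label{outer}
The translation $\tau(z)=z+L\zeta$ conjugates $T'$ to its first return map on
$\alpha_6=\tau\Omega$. For $z\in\alpha_i$, the code of $\tau z$ up to the
return is $6\,5^{6-i}$. The orbits through $\alpha_6$ fill $\Omega'$. Each
$z\in\Omega'$ lies on the orbit of $\tau z_1$, where $z_1\in\Omega$ is the image
of $z$ under one of six fixed isometries and
\[
|z_1-c|^2<|z-c|^2-L^2/2 .
\]
\end{Lm}

\begin{proof}
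Since $r^6z=2c-z$ and $2c=L\zeta-L$, we have $T_6z=z+L-L\zeta$. So for
$z\in\alpha_i$ we get $T'\tau z=z+L\in W_5[1,i]$. Now $T_5$ moves this cell
through all the cells of size $i$ in $\Omega'$. It first reaches $\alpha_6$
after $6-i$ steps, and our point is then
\[
r^{6-i}z+L=2c-r^{-i}z+L=\tau T'z .
\]
This proves the first three claims. It also shows that each $z\in\Omega'$ is a
point $T_5^m(z_1+L)$, $0\le m\le5$, of the orbit of some $\tau z_1$. Hence
$|z_1-c|=|z-c-L|$. As $z$ does not see side $9$ of $W_5$, we have
$\operatorname{Re}(z-c)>3L/4$, which gives the inequality.
\end{proof}

\section{First return maps}

Consider the triangle
\[
\Delta=\alpha_1\cup\dots\cup\alpha_4=W_4(0,5,7)=W_5(11\mid7,0)
=\bigcup_{i=1}^4W_5[12-i,11].
\]
Its angles are $\pi/6$, $\pi/6$, $2\pi/3$. The isometry $f(z)=\zeta(3+2s-z)$ has
shift $7$, fixes $s(1+\zeta)$ and takes $c$ to $(2+s)(1+\zeta)$. Hence
\[
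fW_4=W_4,\qquad f^2=T_4,\qquad f\gamma=W_5 .
\]

\begin{Def}
For $z\in\alpha_i$, $1\le i\le 4$, put $Fz=f(r^{4-i}z)$.
\end{Def}

\begin{Lm}\label{root}
The map $F$ is a bijection of $\Delta$, and $T'=fF$ on $\Delta$. The first
return map of $T'$ on $\Delta$ is $F^2$. If $z\in\alpha_i$ and $Fz\in\alpha_j$,
the code of $z$ up to the return is $i\,5^{4-j}$. The $T'$-orbits through
$\Delta$ fill $Z'$.
\end{Lm}

\begin{proof}
The cells $F\alpha_i=f(\gamma[5-i,4])=W_5[12-i,11]$ tile $\Delta$. On
$\alpha_i$ we have $fF=T_4r^{4-i}=T_i$. If $Fz\in\alpha_j$, then $T'z$ lies in
$f\alpha_j=W_5[8,7+j]$. The rotation $T_5=frf^{-1}$ moves this cell through all
the cells of size $j$ in $Z'$. It first reaches $\Delta$ after $4-j$ steps, and
our point is then $fr^{4-j}Fz=F^2z$.
\end{proof}

Put $R=W_4\ar{8,11}$ and $E=W_4[11]$ (Fig.~\ref{fig2}). Let $\beta_i=\alpha_i$
for $i\le3$, and let $\beta_4=W_4\ar{8,9}$. Since $\alpha_4$ is the part of
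$\Delta$ that does not see side $10$ of $W_4$, there are partitions
\[
\Delta=W_4\sqcup W_4\ar{1,4}\sqcup W_4[6]\sqcup R,\qquad
R=\beta_1\sqcup\beta_2\sqcup\beta_3\sqcup\beta_4\sqcup E .
\]
Outside $\beta_1\cup\beta_2\cup\beta_3$ the map $F$ equals $f$, so it adds $7$
to the side numbers of $W_4$. In particular, it maps $W_4\ar{1,4}$ onto $R$, and
it moves $E$ as follows:
\begin{equation}\label{five}
E=W_4[11]\to W_4[6]\to W_4[1]\to W_4[8]\to W_4[3]\to W_4[10]=:E^*.
\end{equation}

\begin{Lm}\label{alt}
If $z\in R\setminus E$, then $Fz\in W_4\ar{1,4}$ and $F^2z=T'z\in R$.
\end{Lm}

\begin{proof}
The parts $W_4$, $W_4[6]$, $R$ of $\Delta$ are the $F$-images of $W_4$, $E$,
$W_4\ar{1,4}$. Since $F$ is injective, $Fz$ lies in the remaining part
$W_4\ar{1,4}$. Hence $F^2z=fFz=T'z\in R$.
\end{proof}

\section{Moves and periodic components}

We now follow $T'$ on $R\setminus E$.

\begin{Lm}\label{moves}
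On each domain below, the iterates of $T'$ pass through the sets $\beta_i$
listed in the code. Their composition, called a \emph{move}, is an isometry
with the stated shift, and it maps $U$ or $V$ as shown.
\[
\begin{array}{l|c|c|c}
\text{domain}&\text{code}&\text{shift}&\text{dodecagons}\\ \hline
U(0,2,7)     &1  &5 &U\to U\\
U(2\mid0,5)  &23 &7 &U\to V\\
V(0,4,7)     &34 &5 &V\to V\\
V(7\mid4,9)  &332&10&V\to U
\end{array}
\]
The hexagon $X_2=W_2(0,3,4,7,8,11)\subset\beta_2$ and the octagon
$X_3=W_3(0,1,3,4,6,7,9,10)\subset\beta_3$ are $T'$-invariant. Every $T'$-orbit
through $R$ meets $E$, $X_2$, $X_3$ or one of the four domains.
\end{Lm}

\begin{proof}
The first move is $T_1$ on $\alpha_1$. For the other three, each equality below
comes from table \eqref{table}, and each arrow marked $i$ adds $6-i$ to the
side numbers, by Lemma~\ref{rot}:
\begin{align*}
U(2\mid0,5)&=W_2(11\mid8,0)\xrightarrow{2}W_2(3\mid0,4)=W_3(10\mid9,0)
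 \xrightarrow{3}W_3(1\mid0,3)=V(9\mid7,0),\\[3pt]
V(0,4,7)&=W_3(1\mid0,4)\xrightarrow{3}W_3(4\mid3,7)=W_4(9\mid7,10)
 \xrightarrow{4}W_4(11\mid9,0)=V(5,9,0),\\[3pt]
V(7\mid4,9)&=W_3(3\mid1,4)\xrightarrow{3}W_3(6\mid4,7)
 \xrightarrow{3}W_3(9\mid7,10)\\
&=W_2(4\mid3,7)\xrightarrow{2}W_2(8\mid7,11)=U(5\mid2,7).
\end{align*}
In each case three side lines of the first dodecagon go to side lines of the
last one, with their numbers increased by the shift. Hence the first dodecagon
goes to the last one.

The list defining $X_2$ is invariant under adding $4$, and the list defining
$X_3$ under adding $3$. So these figures are invariant. Further,
\begin{align*}
\beta_2\setminus X_2&=W_2(11\mid8,0)\cup W_2(4\mid3,7),\\
\beta_3\setminus X_3&=W_3(10\mid9,0)\cup W_3(1\mid0,4)\cup
 W_3(3\mid1,4)\cup W_3(6\mid4,7),
\end{align*}
and all six triangles occur in the moves above. Finally, $\beta_1$ is the first
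domain, and $T'\beta_4=W_4\ar{10,11}\subset R\setminus\beta_4$.
\end{proof}

By table \eqref{table}, the triangles $E^*=W_4(10\mid9,11)$ and
$E=W_4(11\mid10,0)$ are unions of cells of~$V$:
\begin{equation}\label{EV}
E^*=V(5\mid4,9)=\bigcup_{j=1}^4V[5,4+j],\qquad
E=V(4\mid0,5)=\bigcup_{j=1}^4V[5-j,4].
\end{equation}
The four domains consist of $U$, $V$ and cells of size at most $4$. A move takes
a cell to a cell of the same size. Fix the size $j$, and write $U_k$, $V_k$ for
the cells of this size whose arcs begin at $k$. Lemma~\ref{moves} says that,
for cells in the domains,
\begin{itemize}
\item $U_k$ goes to $V_{k+7}$ if its arc contains $2$, and to $U_{k+5}$
otherwise;
\item $V_k$ goes to $U_{k+10}$ if its arc contains $7$, and to $V_{k+5}$
otherwise.
\end{itemize}
This rule produces four paths from $E^*$ to $E$,
\begin{equation}\label{paths}
\begin{array}{ll}
j=1:&V_5\,V_{10}\,V_3\,V_8\,V_1\,V_6\,V_{11}\,V_4,\\
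j=2:&V_5\,V_{10}\,V_3,\\
j=3:&V_5\,U_3\,U_8\,U_1\,V_8\,V_1\,V_6\,U_4\,U_9\,U_2\,V_9\,V_2,\\
j=4:&V_5\,U_3\,U_8\,U_1\,V_8\,V_1,
\end{array}
\end{equation}
and two closed loops,
\begin{equation}\label{loops}
\begin{array}{ll}
j=1:&(V_9\,V_2\,V_7\,U_5\,U_{10}\,U_3\,U_8\,U_1\,U_6\,U_{11}\,U_4\,U_9\,U_2),\\
j=2:&(V_8\,V_1\,V_6\,U_4\,U_9\,U_2\,V_9\,V_2\,V_7\,U_5\,U_{10}\,U_3\,U_8\,U_1).
\end{array}
\end{equation}
The cells of $U$ in the domains are those whose arcs lie within $[1,4]$, $[3,6]$
or $[8,11]$. For $V$ the corresponding arcs are $[1,3]$, $[5,8]$ and $[8,11]$.
Each of these cells appears in \eqref{paths} or \eqref{loops}.

\begin{Lm}\label{per}
Every $F$-orbit that misses $E$ is periodic. Either it lies in $W_4$, or it
alternates between $R$ and $W_4\ar{1,4}$, and its points in $R$ form a
$T'$-orbit through $U$, $X_2$, $X_3$, $V$ or one of the two loops. All six cases
occur. In a shortest period of the code of this $T'$-orbit, the numbers of
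letters $1,2,3,4$ are respectively
\begin{equation}\label{m}
(1,0,0,0),\ \ (0,1,0,0),\ \ (0,0,1,0),\ \ (0,0,1,1),\ \ (9,2,5,2),\ \
(6,4,10,4).
\end{equation}
\end{Lm}

\begin{proof}
An $F$-orbit outside $W_4$ meets $R$. The list of cases now follows from
Lemmas~\ref{alt} and~\ref{moves}, because the paths \eqref{paths} lead to $E$.
In each case the figure returns to itself by a rotation of a dodecagon, which
has finite order. The codes repeat the words
\[
1,\quad 2,\quad 3,\quad 34,\quad (34)^2\,332\,1^9\,23,\quad
(34)^2\,332\,1^2\,23\,(34)^2\,332\,1^4\,23,
\]
none of which is a power of a shorter word.
\end{proof}

The paths describe the other orbits. Let $z\in E$ and $F^5z\in V[5,4+j]$. By
\eqref{five}, \eqref{paths} and Lemma~\ref{alt}, the $F$-orbit of $z$ visits in
turn
\begin{equation}\label{trip}
E,\quad W_4[6],\quad W_4[1],\quad
\underbrace{R\setminus E,\ W_4\ar{1,4},\ \dots,\ R\setminus E,\
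W_4\ar{1,4}}_{n_j\text{ pairs}},\quad E .
\end{equation}
The first visit to $R\setminus E$ is to $W_4[8]\subset\beta_4$, and the others
follow the $j$th path. So for $j=1,2,3,4$ the indices of the sets $\beta_i$
visited spell
\[
4\,(34)^7,\qquad 4\,(34)^2,\qquad
4\,332\,1^2\,23\,(34)^2\,332\,1^2\,23\,34,\qquad 4\,332\,1^2\,23\,34 .
\]
The numbers of letters $1,2,3,4$ in these words are
\begin{equation}\label{w}
w_1=(0,0,7,8),\quad w_2=(0,0,2,3),\quad w_3=(4,4,9,4),\quad w_4=(2,2,4,2).
\end{equation}
Thus $n_j=15,5,21,10$, and the return times to $E$ are $3+2n_j=33,13,45,23$.

\section{Self-similarity}

Put $\eta=(2-s)/(2+s)=7-4s$. This is a unit of $\Z[s]$, and $0<\eta<1/13$.

\begin{Lm}\label{self}
The similarity $\psi(z)=3+\eta\zeta^5z$ maps $\Delta$ onto $E$ and conjugates
$F$ to its first return map $F_E$ on $E$. The points of
$E_j:=\psi(\alpha_j)$ follow the $j$th path.
\end{Lm}

\begin{proof}
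Let $\varphi$ be the similarity with shift $4$ that takes $\gamma$ to $V$. Its
ratio is $\eta$. It takes $\alpha_j=\gamma[1,j]$ to $V[5,4+j]$, and so it takes
$\Delta$ to $E^*$, by \eqref{EV}. By \eqref{five}, the similarity
$f^{-5}\varphi$ takes $\Delta$ to $E$. It has shift $4-35\equiv5$. The point
$\varphi(0)$ lies on the side lines $4,5$ of $V$, which are the side lines
$10,11$ of $W_4$. So $f^{-5}\varphi(0)$ lies on the side lines $11,0$ of $W_4$
and equals $3$. Thus $f^{-5}\varphi=\psi$.

Let $z\in\alpha_j$. Then $F^5\psi z=\varphi z\in V[5,4+j]$, and the $j$th path
carries this point to $V[5-j,4]\subset E$. The composition of the moves along
the path maps $V$ to itself. Its effect on the cell shows that its shift is
$-j$, so it equals $\varphi r^{-j}\varphi^{-1}$. Therefore
\[
F_E\psi z=\varphi r^{-j}z=\chi Fz,\qquad\text{where }\chi=\varphi r^{-4}f^{-1}.
\]
The similarity $\chi$ does not depend on $j$. It takes $F\alpha_j$ to
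$V[5-j,4]$, and hence $\Delta$ to $E$. Both $\chi$ and $\psi$ preserve
orientation, and the triangle $\Delta$ is not equilateral, so $\chi=\psi$.
\end{proof}

\section{Proof of Theorem \ref{th1}}

The contraction $\psi$ has a fixed point in the closure of $\Delta$, namely
\[
y=\frac{3}{1-\eta\zeta^5}=\frac{3\,(7+4s+\zeta)}{14+s}.
\]
For $k=0,\dots,5$ the numbers $(14+s)\lambda_k(y)/3$ are
\[
-1,\quad 7+4s,\quad 13+7s,\quad 14+9s,\quad 14+7s,\quad 7+5s .
\]
Their norms are $1,1,22,-47,49,-26$, while the norm of $14+s$ is the prime
$193$. Hence no $\lambda_k(y)$ lies in $\Z[s]$. So $y$ is generic: it lies in
$\Delta$ and is not a boundary point.

Let $Y$ be the $F$-orbit of $y$. By Lemma~\ref{self}, $\psi(Y)=Y\cap E$. If $Y$
were finite, this would force $Y\subset E$, whereas $Fy\in W_4[6]$. So $Y$ is
infinite. By Lemma~\ref{root} the $T'$-orbit of $y$ is infinite too, and $y$ is
aperiodic. \qed

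\section{Proofs of Theorems \ref{th2} and \ref{th3}}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $N\subset\Delta$ be the Borel set of points that are not $F$-periodic. By
Lemma~\ref{self}, $N\cap E=\psi(N)$. By Lemma~\ref{per}, every orbit in $N$
meets $E$. Since $F_E$ is a bijection with return times at most $45$, the sets
$F^m(N\cap E)$, $0\le m<45$, cover $N$. As $F$ preserves area,
\[
\area N\le45\,\eta^2\area N\le\tfrac{45}{169}\area N .
\]
Thus $\area N=0$. By Lemma~\ref{root}, almost every point of $Z'\cup W_5$ is
periodic.

The step $z\mapsto z_1$ of Lemma~\ref{outer} preserves non-periodicity, and
finitely many such steps bring any point of $\Omega'$ into $Z'\cup W_5$. So the
non-periodic points of $\Omega$ lie in countably many isometric copies of a
null set. The wedges $r^k\Omega$ cover almost all of the exterior of $\gamma$.
\end{proof}

The \emph{vector} of a periodic $T'$-orbit is $h=(h_1,\dots,h_6)$, where $h_i$
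is the number of letters $i$ in a shortest period of its code.
Theorem~\ref{th3} is the combination of the next two lemmas.

\begin{Lm}\label{period}
The periods of $T$, at all periodic points whether generic or not, are the
numbers $b(h)=12\sum h_i/\gcd(12,\sum ih_i)$ and the doubles of the odd ones
among them. Here $h$ runs over the vectors of the generic periodic
$T'$-orbits.
\end{Lm}

\begin{proof}
Near a point of period $n$, the map $T^{2n}$ is a translation with a fixed
point. So all nearby points are periodic and are reflected in the same sequence
of vertices. Up to a power of $r$, this is therefore the vertex sequence of a
generic periodic point $z\in\Omega$.

If such a point $z$ has code $i_0i_1\dots$ and vector $h$, its vertex sequence
is $A_{1+i_0+\dots+i_m}$, $m\ge0$. The least period of this sequence is
$b=b(h)$. The set $C$ of all points with this sequence is convex and has
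interior points. The period of any point of $C$ is a multiple of $b$, and $T^b$
maps $C$ into itself as a product of $b$ half-turns. If $b$ is even, this
product is a translation with a periodic point, so all points of $C$ have
period $b$. If $b$ is odd, it is a half-turn. Its centre lies in $C$ by
convexity and has period $b$, and the other points of $C$ have period $2b$.
\end{proof}

\begin{Lm}
The vectors of the generic periodic $T'$-orbits form the set $\mathcal H$.
\end{Lm}

\begin{proof}
By Lemma~\ref{outer}, the periodic orbits in $\Omega$ are obtained from those
in $Z'\cup W_5$ by passing repeatedly from the orbit of $z$ to that of
$\tau z$. This applies the substitution $i\mapsto6\,5^{6-i}$ to the code. The
substitution takes shortest periods to shortest periods, and its matrix is
$M_{66}$. The orbits in $W_5$ give the last vector of $\mathcal G$. It remains
to treat $Z'$.

\emph{Descent.} For a $T'$-orbit $Y\subset Z'$, the set $Y\cap\Delta$ is an
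orbit of $F^2$. The return times of $F$ to $E$ are odd, so the first return map
of $T'$ on $E$ is $F_E^2=\psi F^2\psi^{-1}$. Hence there is a $T'$-orbit $Y^+$
with $Y^+\cap E=\psi(Y\cap\Delta)$, and every orbit that meets $E$ has this
form. If $Y^+$ is finite, then $Y$ has fewer points in $\Delta$ than $Y^+$. So
the periodic orbits in $Z'$ are obtained by iterating $Y\mapsto Y^+$, starting
from the orbits that miss $E$. If $Y$ misses $E$, then so does the $F$-orbit
containing $Y\cap\Delta$, again because the return times are odd. The starting
orbits are therefore described by Lemma~\ref{per}.

\emph{Shortest periods.} Define the $F$-code of $z\in\Delta$ like its code, with
$F$ in place of $T'$. By Lemma~\ref{root} the two codes determine each other.
The number of letters $4$ with which the $F$-code begins is as follows:
\[
\begin{array}{c|c|c|c|c|c}
\beta_1\cup\beta_2\cup\beta_3&E&\beta_4&W_4\ar{1,4}&W_4[6]&W_4\\ \hline
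0&5&2\text{ or }7&1,3,6\text{ or }8&4&\infty
\end{array}
\]
So the code determines the visits to $E$ and to each $\beta_i$. It also
determines the visits to each $E_j$, since the four return times are distinct.
Conversely, by \eqref{trip}, the successive sets $E_j$ visited by the $F$-orbit
of a point of $E$ determine its code. Thus two points of $\Delta$ have equal
codes if and only if their images under $\psi$ do, and a shortest period of the
code of $Y$ corresponds to a shortest period for $Y^+$.

\emph{Counting.} For a periodic orbit that meets $R$, let $x\in\Z^8$ count its
visits, in a shortest period of the code, to
\begin{equation}\label{order}
\beta_1,\ \beta_2,\ \beta_3,\ \beta_4,\ E_2,\ E_1,\ E_4,\ E_3 .
\end{equation}
(This order is chosen to match \cite{R18}.) Consider a stretch of $Y$ made of
whole returns to $\Delta$. Among its points $z\in\Delta$, let $p_i$ be the
number with $z\in\alpha_i$, and $q_j$ the number with $Fz\in\alpha_j$. By
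Lemma~\ref{root}, the letters in the code of the stretch are counted by
\[
h(p,q)=(p_1,\,p_2,\,p_3,\,p_4,\ 3q_1+2q_2+q_3,\ 0).
\]
Let $z\in\alpha_i$ and $Fz\in\alpha_j$. The $F$-orbit from $\psi z$ to
$\psi F^2z$ consists of two trips \eqref{trip}, and the $T'$-orbit contains
every second point of it. Of these, the points in $R$ before $\psi F^2z$ are
$\psi z\in E_i$ and the $n_j$ points of the second trip that are counted by
$w_j$. So the visits of the corresponding stretch of $Y^+$ to the sets
\eqref{order} are counted by
\[
x(p,q)=(q_1w_1+q_2w_2+q_3w_3+q_4w_4,\ p_2,\,p_1,\,p_4,\,p_3).
\]

Let $e_1,\dots,e_4$ be the standard basis of $\Z^4$, and cut $Y$ at its visits
to $R$. By Lemma~\ref{alt}, a stretch that starts in $\beta_i$ has
$(p,q)=(e_i,e_4)$. By \eqref{trip}, a stretch that starts at $z\in E_j$ meets
$\Delta$ in the points $F^{2m}z$, $0\le m\le n_j+2$, all of which lie in
$\alpha_4$. Their $F$-images are the $n_j$ points counted by $w_j$ and one point
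in each of $W_4[6]$, $E$, $W_4[1]$. So this stretch has
$(p,q)=((n_j+3)e_4,\ w_j+3e_4)$.

Substitute \eqref{w} and take these eight pairs in the order \eqref{order}. The
vectors $h(p,q)$ are the columns of $M_{68}$, and the vectors $x(p,q)$ are the
columns of $M_{88}$. For example, $E_2$ has $p=8e_4$ and $q=(0,0,2,6)$, which
give the fifth columns $(0,0,0,8,2,0)$ and $(20,20,42,20,0,0,8,0)$.
Consequently, if $Y$ meets $R$ and has count $x$, then its vector is $M_{68}x$,
and $Y^+$ has count $M_{88}x$.

\emph{The starting orbits.} Let $m$ run over the six vectors \eqref{m}, and let
$|m|$ be the sum of the entries. Each $F$-orbit of type $m$ gives two
$T'$-orbits. One lies in $R$ and has $x=(m,0,0,0,0)$. These are the first six
vectors of $\mathcal F$. The other misses $R$. Its code comes from that of the
first by the substitution $i\mapsto4\,5^{4-i}$, so a shortest period has
$(p,q)=(|m|e_4,m)$. Finally, the orbits in $W_4$ have $(p,q)=(e_4,e_4)$. For
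these seven pairs, the vectors $h(p,q)$ are the first seven vectors of
$\mathcal G$, and the counts $x(p,q)$ of $Y^+$ are the last seven vectors of
$\mathcal F$.

Hence the orbits in $Z'\cup W_5$ give exactly
$\mathcal G\cup\bigcup_{n\ge0}M_{68}M_{88}^n\mathcal F$, and the orbits in
$\Omega$ give exactly $\mathcal H$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.25]
\dod{fill=gray!15}{(-0.5,1.866)}{1.932}
\dod{fill=gray!15}{(6.964,1.866)}{1.932}
\dod{fill=gray!15}{(3.232,0.866)}{0.8966}
\fill (2.732,0)--(3,0)--(2.598,0.232)--cycle;
\draw (9.6,0)--(0,0)--(8.66,5);
\draw (6.464,3.732)--(9.6,3.732);
\draw (0.577,0)--(0.866,0.5) (1.366,0)--(1.366,0.789) (2.732,0)--(2.049,1.183);
\draw[very thick] (0,0)--(6.464,0)--(3.232,1.866)--cycle;
\node at (-0.5,1.866) {$\gamma$};
\node at (6.964,1.866) {$W_5$};
\node at (3.232,0.866) {$W_4$};
\node[below] at (0,0) {$0$};
\node[below] at (2.85,0) {$E$};
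\node at (0.49,0.12) {\scriptsize$\alpha_1$};
\node at (1.08,0.29) {\small$\alpha_2$};
\node at (1.85,0.5) {$\alpha_3$};
\node at (4.7,0.45) {$\alpha_4$};
\node at (4.6,1.9) {$\alpha_5$};
\node at (9.2,3) {$\alpha_5$};
\node at (8.6,4.3) {$\alpha_6$};
\end{tikzpicture}
\caption{The table, the wedge $\Omega$ and the triangle $\Delta$ (bold).}
\label{fig1}
\end{figure}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=4.6]
\dod{fill=gray!15}{(0.5,0.134)}{0.1387}
\dod{fill=gray!15}{(2.5,0.134)}{0.1387}
\draw[fill=gray!15] (1.366,0)--(1.366,0.366)--(1.183,0.683)--(0.866,0.5)
  --(0.683,0.183)--(1,0)--cycle;
\draw[fill=gray!15] (1.366,0.789)--(1.366,0.366)--(1.577,0)--(2,0)
  --(2.366,0.211)--(2.366,0.634)--(2.155,1)--(1.732,1)--cycle;
\draw[fill=gray!50] (2.732,0)--(3,0)--(2.598,0.232)--cycle;
\draw[fill=gray!50] (2.366,0.634)--(2.598,0.232)--(2.366,0.366)--cycle;
\draw[dashed] (2.366,0.211)--(2.549,0.317);
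\draw[very thick] (0,0)--(3,0)--(2.598,0.232)--(2.366,0.634)--(2.366,1.098)
  --(2.598,1.5)--cycle;
\draw[very thick] (0.577,0)--(0.866,0.5) (1.366,0)--(1.366,0.789)
  (2.732,0)--(2.049,1.183);
\node at (0.5,0.134) {$U$};
\node at (2.5,0.134) {$V$};
\node at (1.077,0.289) {$X_2$};
\node at (1.866,0.5) {$X_3$};
\node at (2.78,0.06) {\small$E$};
\node at (2.425,0.41) {\scriptsize$E^*$};
\node at (2.25,1.12) {$\beta_4$};
\end{tikzpicture}
\caption{The region $R$. Bold lines separate $\beta_1$, $\beta_2$, $\beta_3$,
$\beta_4$ and $E$. The dashed line separates the domains of the moves $34$ and
$332$.}
\label{fig2}
\end{figure}

\end{document}
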